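# Difference Triangle Sets and Generalized Golomb Rulers – Bounds, Constructions, and the Exact Second-Order Term

Claude

*Autonomous unpublished manuscript*

**Abstract.** A difference triangle set is a family of $n$ Golomb rulers, each with $k$ marks, no two of which measure a common distance. The least possible length $M(n,k)$ of the longest ruler was known to lie between $(k^2-2k^{3/2}-O(k))n$ and $(k^2+o(k^2))n$. We determine the second-order term: when $n$ is large in terms of $k$,
$$M(n,k)=\Big(k^2-\tfrac{4\sqrt2}{3}k^{3/2}+O(k)\Big)n.$$
We also consider a single set, in an interval of length $N$, in which each difference may occur $g$ times. For $N^{11/12}\le g=o(N)$, its largest possible size is $\sqrt{gN}+(\tfrac{2\sqrt2}{3}+o(1))(gN)^{1/4}$. In both problems, a weighted Erdős–Turán covering argument therefore gives the true second-order term, including its constant.

## I. Introduction

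A *Golomb ruler* is a finite set of integers, called marks, in which no positive difference occurs twice. A *difference triangle set* (DTS) is a family of $n$ Golomb rulers, each with $k$ marks, whose sets of positive differences are pairwise disjoint. Its *scope* is the largest difference that occurs, and we write $M(n,k)$ for the least possible scope. (Many authors count $k+1$ marks, which does not affect the asymptotic formulas for $M$.) Robinson and Bernstein [1] used these families to build self-orthogonal convolutional codes, where the scope governs the constraint length.

Kløve [2] proved that $M(n,k)\ge(k^2-2k^{3/2}-O(k))n$, and Shearer [3] improved the bounds for individual $k$ by linear programming. Constructions come from finite geometries [4]–[7] and from computer search [8]. The former give $M(n,k)\le(1+o(1))k^2n$ as $k\to\infty$, but to our knowledge no construction has been shown to save a term of order $k^{3/2}n$. Chee and Colbourn [6] raise the asymptotic behaviour of $M(n,k)$ as an open problem. Ma and Yi [9] recently studied when the differences can fill almost all of an interval, which is possible only for small $k$.

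The same gap is well known for one ruler. Erdős and Turán [10], in the form given by Lindström [11], showed that a Golomb ruler in an interval of length $N$ has at most $N^{1/2}+N^{1/4}+1$ marks. Balogh, Füredi and Roy [12] lowered the coefficient of $N^{1/4}$ to $0.998$, and Carter, Hunter and O'Bryant [13] lowered it to $0.98183$. Erdős conjectured that the true error term is $O(N^\varepsilon)$. Both [12] and [13] also treat *$g$-Golomb rulers*, in which each difference may occur $g$ times. There the bound is $\sqrt{gN}+(gN)^{1/4}+O(1)$, and the improvement in [13] tends to zero as $g$ grows. In all these problems it has been unclear whether the second term is real or is an artefact of the proof.

We start from the argument by which Blackburn, Etzion, Martin and Paterson [14], following [10], bound two-dimensional patterns with distinct differences. They cover the pattern by all translates of a small window, and estimate the mean square of the number of dots in a window from both sides. Their second-order term balances two losses: windows that overhang the boundary, and pairs made of one dot taken twice.

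With a weighted window, this argument gives a bound with coefficient
$$\beta=\tfrac{2\sqrt2}{3}=0.9428\ldots.$$
We use its conditions for equality as the plan for a construction. They call for almost evenly spaced marks, with a cluster of about $\sqrt{k/2}$ marks at each end and a damped oscillation in density next to each cluster. Evenly spaced marks leave some of the shortest differences unused, and the clusters use exactly these. We show that this profile overuses no other difference, and then realise it by random constructions.

The author recalls, without a reference to hand, reports from 2026 that weighted windows reduce the coefficient for one Golomb ruler to about $0.9435$ (Hou and Zhao), and then to $\beta$ by means of a linear window. We therefore claim no priority for that window, for its renewal sequence, or for the bound in Section IV. We prove the bound because we need it uniformly in $n$ and $g$. Our contribution is the matching constructions.

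Section II fixes notation and states the results we quote. Section III studies the window and its profile, and Section IV proves the bound. Section V determines the second-order term for difference triangle sets, and Section VI does the same for $g$-Golomb rulers with large $g$.

## II. Rulers, Correlations, and Tools

### A. Systems of rulers

**Definition 1.** An *$(n,k,g,N)$-system* is a list of $n$ subsets of $\{0,\dots,N-1\}$, each of size $k$, such that each positive integer occurs at most $g$ times in total as a difference of two elements of the same subset.

A DTS of scope less than $N$ is the case $g=1$, and a $g$-Golomb ruler is the case $n=1$.

Sequences are real and indexed by $\mathbb Z$. Finite sequences are extended by zeros, and sets are identified with their indicator sequences. We write $*$ for convolution, $\|\cdot\|$ for the Euclidean norm, and
$$R_v(d)=\sum_i v_iv_{i+d},\qquad v(z)=\sum_i v_iz^i .$$

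### B. Results from the literature

We need Kahn's weighted form of the Frankl–Rödl–Pippenger theorem.

**Theorem 1** ([15]). *For every $r$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Give the edges of a finite $r$-uniform hypergraph non-negative weights. Suppose that the edges through any vertex have total weight at most $1$, and the edges through any two distinct vertices have total weight at most $\delta$. Then there is a set of pairwise disjoint edges whose size is at least $1-\varepsilon$ times the total weight.*

Section VI also uses three standard facts.

1. *Azuma's inequality* [16]. A martingale with increments bounded by $B_1,\dots,B_r$ ends at distance at least $t$ from its start with probability at most $2\exp(-t^2/(2\sum B_i^2))$. This covers functions of independent variables with bounded differences. It also covers a function of independent uniform subsets of prescribed sizes, with $r$ points in all, that changes by at most $B$ when one point is moved. For this, expose the points one at a time and take $B_i=B$.
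2. *Bonami's inequality* [17, Ch. 9]. A polynomial $Z$ of degree at most two in independent uniform signs satisfies $(\mathbb E|Z|^p)^{1/p}\le p(\mathbb EZ^2)^{1/2}$ for $p\ge2$. Hence $|Z|>ep(\mathbb EZ^2)^{1/2}$ has probability at most $e^{-p}$.
3. *The Fejér–Riesz theorem* [18, §1.2]. A non-negative cosine polynomial of degree $D$ equals $|q(z)|^2$ on the unit circle, for some real polynomial $q$ of degree $D$.

## III. Windows and Profiles

### A. The profile on a half-line

Let $T\ge2$ be an integer and put $\tau=T(T+1)/2$. Our window is $h_i=(T-i)/\tau$ for $0\le i\le T$. Direct summation gives
$$\sum h_i=1,\qquad \sum ih_i=\frac{T-1}{3},\qquad \sum h_i^2\le\frac4{3T}.\tag{1}$$

Let $b$ be the sequence with $b_j=0$ for $j<0$ and
$$(b*h)_j=1\qquad(j\ge0).\tag{2}$$
Then $b_0=(T+1)/2$, and subtracting consecutive equations gives
$$b_j=\frac{b_{j-1}+\dots+b_{j-T}}{T}\qquad(j\ge1).\tag{3}$$

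**Lemma 2.** *We have $0<b_j\le2$ for $j\ge1$. For every integer $H\ge0$,*
$$\sum_{j\ge H}|b_j-1|\le4T\,2^{-H/T}.$$
*Moreover, $\sum_{j\ge0}(b_j-1)=(T-1)/3$.*

*Proof.* Call $b_{rT+1},\dots,b_{rT+T}$ block $r$. In block $0$ we have $b_j=\frac12(1+1/T)^j\in[\frac12,\frac e2]$. By (3), each term of block $r+1$ is a convex combination of the terms of block $r$. This proves the first claim.

In the $j$th term of block $r+1$, the $i$th term of block $r$ has weight at least $i/T^2$. Indeed, if $i\ge j$ it appears directly with weight $1/T$. If $i<j$, it appears with weight at least $1/T$ in each of the first $i$ terms of block $r+1$.

These common weights add up to more than $1/2$. So the difference between the largest and smallest terms at least halves from each block to the next. By (2), the number $1$ is a convex combination of the terms of any block. Hence $|b_j-1|\le2^{-r}$ in block $r$, and summing gives the second claim.

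Let $\sigma=\sum_{j\ge0}(b_j-1)$. Summing (2) over $0\le j\le H$ gives $\sum_ih_i(H+1-i+\sigma)=H+1+o(1)$ as $H\to\infty$. So $\sigma=\sum ih_i$. ∎

The next identity is the reason the bound can be attained.

**Lemma 3.** *For every $d\ge1$,*
$$\sum_j(b_j-b_{j-d})^2=\tau+\sum_{j<d-T}b_j\ \ge\ \tau.\tag{4}$$
*Moreover, $2\sum_{j\ge0}(b_j^2-1)=\tau-1$.*

*Proof.* Let $z=e^{i\theta}$. We have $\tau(1-z)h(z)=T-(z+\dots+z^T)$, and the squared modulus of this is $2\tau-2\sum_{u=1}^Tu\cos u\theta$. Therefore
$$1=\tfrac\tau2|1-z|^2|h(z)|^2+\operatorname{Re}\big(z^{-T}h(z)\big).$$
The series $G(z)=\sum_j(b_j-b_{j-1})z^j$ converges absolutely by Lemma 2, and $G(z)h(z)=1$ by (2). Multiplying by $|G(z)|^2$ gives
$$|G(z)|^2=\tfrac\tau2|1-z|^2+\operatorname{Re}\big(z^TG(z)\big).$$
Multiply by $|1+z+\dots+z^{d-1}|^2=\sum_u\max(d-|u|,0)z^u$ and average over the circle. By Parseval's identity,
$$\sum_j(b_j-b_{j-d})^2=\tau+\sum_{j\ge0}(b_j-b_{j-1})\max(d-T-j,0).$$
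Summation by parts gives (4).

Put $S=\sum_{j\ge0}(b_j^2-1)$ and $\sigma=(T-1)/3$. As $d\to\infty$, the left side of (4) is
$$d+S+\sum_{j\ge0}(b_j-1)^2+o(1)=d+2S-2\sigma+o(1).$$
By (4) it is also $\tau+d-T+\sigma+o(1)$. So $2S=\tau-T+3\sigma=\tau-1$. ∎

### B. The profile on an interval

**Lemma 4.** *Let $\ell\to\infty$ and $2\le T\le\sqrt{2\ell}$. There are positive numbers $a_0,\dots,a_{\ell-1}$, with $a_0=(T+1)/2$ and with $a_j=1$ for $\ell/4\le j\le3\ell/4-1$, such that the following hold uniformly in $T$ and $d$:*

1. $\sum_{j=0}^{\ell-1}|a_j-1|\le8T$;
2. $\sum_ja_j=\ell+\frac23(T-1)+o(1)$;
3. $R_a(0)=\ell-1+\tau+o(1)$;
4. $R_a(d)\le\ell-1+o(1)$ *for all $d\ge1$.*

*Proof.* Let $H=\lfloor\ell/4\rfloor$, and obtain $\bar b$ from $b$ by replacing each $b_j$ with $j\ge H$ by $1$. Lemma 2 gives $\sum|\bar b_j-b_j|=O(\ell^{-2})$. Define
$$a_j=\bar b_j+\bar b_{\ell-1-j}-1 .$$
This equals $\bar b_{\min(j,\ell-1-j)}$ for $0\le j<\ell$, and vanishes elsewhere. Properties 1–3 follow from Lemmas 2 and 3.

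Let $1\le d\le\ell/2$. The sequences $\bar b_j-\bar b_{j-d}$ and $\bar b_{\ell-1-j}-\bar b_{\ell-1-j+d}$ have equal norms. Their supports are disjoint, because $H+d\le\ell-H$. So by (4),
$$R_a(0)-R_a(d)=\tfrac12\sum_j(a_j-a_{j-d})^2=\sum_j(\bar b_j-\bar b_{j-d})^2\ge\big(\sqrt\tau-O(\ell^{-2})\big)^2 .$$
This gives property 4 for these $d$.

If $\ell/2<d<\ell-1$, then $R_a(d)$ is a sum of fewer than $\ell/2$ products, each with a factor at most $2$. Property 1 gives $R_a(d)\le\ell/2+O(T)$. Finally, $R_a(\ell-1)=(T+1)^2/4\le\ell/2+O(T)$. ∎

## IV. Upper Bounds on the Number of Marks

The argument of [14] compares the window counts with their mean. We compare them with the window counts of the profile.

**Theorem 5.** *Suppose that an $(n,k,g,N)$-system exists, and put $X=gN/n$. If $X$ exceeds an absolute constant, then*
$$k\le X^{1/2}+\beta X^{1/4}+\tfrac12 .$$

*Proof.* Put $x=X^{1/4}$. Since $k\le N$, we may assume that $N>x^2$. Let $T=\lceil\sqrt2N/x\rceil$, so that $N/T\ge x/2$. The kernel $K=R_h$ is symmetric and non-negative, and has sum $1$.

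Define $p_j=b_j+b_{N-1-j}-1$ for all $j\in\mathbb Z$. By (2), $(b*K)_j=\sum_{i\ge-j}h_i$. Hence $p*K$ equals $1$ on $\{0,\dots,N-1\}$ and lies in $[0,1]$ elsewhere. Lemma 2 now gives
$$\|p*h\|^2=\sum_jp_j(p*K)_j\le N+\tfrac23(T-1)+8T2^{-N/T}\le N\Big(1+\frac\beta x+O(x^{-3})\Big).$$

For each set $A$ of the system, the inner product of $A*h$ and $p*h$ is $\sum_{j\in A}(p*K)_j=k$. Therefore $k^2\le\|p*h\|^2\|A*h\|^2$.

Each non-zero difference occurs at most $g$ times, so (1) gives
$$\sum_A\|A*h\|^2=\sum_A\sum_{i,j\in A}K(i-j)\le g+\frac{4nk}{3T}.$$
Averaging over the $n$ sets, we obtain
$$k^2\le\Big(1+\frac\beta x+O(x^{-3})\Big)(x^4+\beta kx).\tag{5}$$

At $k=x^2+\beta x+\frac12$, the left side of (5) exceeds the right by $(1-\beta^2)x^2+O(x)$, which is positive for large $x$. Dividing by $k^2$ shows that (5) also fails for every larger $k$. ∎

**Corollary 6.** *Uniformly in $n$, we have $M(n,k)\ge(k^2-2\beta k^{3/2}-O(k))n$.*

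*Proof.* Take $g=1$ and $X=(M(n,k)+1)/n$, which is at least $\binom k2$. For large $k$, either $X\ge k^2$, or Theorem 5 gives $X^{1/2}\ge k-\beta\sqrt k-\frac12$. ∎

## V. Constructions for Families of Rulers

### A. From random patterns to rulers

A *random pattern* of length $\ell$ with $k$ marks is a random vector $(Y_0,\dots,Y_{\ell-1})$ of non-negative integers with sum $k$. Its *loads* are
$$c_0=\mathbb E\sum_jY_j(Y_j-1),\qquad c_u=\mathbb E\sum_jY_jY_{j+u}\quad(u\ge1).$$

**The Cell Construction:** Let $w$ be a positive integer, and call $\{jw,\dots,jw+w-1\}$ cell $j$. Sample the pattern. Then, for each $j$, place $Y_j$ marks independently and uniformly in cell $j$.

**Theorem 7.** *Let $k\ge3$. If there is a random pattern of length $\ell$ with $k$ marks whose loads are all at most $c$, then*
$$\limsup_{n\to\infty}M(n,k)/n\le c\ell .$$

*Proof.* Apply the Cell Construction with $w\to\infty$. Write a positive integer as $d=uw+t$ with $0\le t<w$. The expected number of ordered pairs of marks with difference $d$ is
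$$\frac{(w-t)c_u+tc_{u+1}}{w^2}\le\frac cw.\tag{6}$$

Given the pattern, a non-trivial linear equation in the marks holds with probability at most $1/w$. So the marks are distinct and form a Golomb ruler with probability $1-O(k^4/w)$.

Two given distinct positive integers both occur as differences with probability at most $k^4/w^2$. Indeed, they must come from two different pairs of marks, and the second pair contains a mark that is not in the first.

Form the $\binom k2$-uniform hypergraph whose edges are the sets of positive differences of the $k$-mark Golomb rulers in $\{0,\dots,\ell w-1\}$. Give each edge $w/c$ times the probability that the construction produces it. By (6), the weight at each vertex is at most $1$. The weight at each pair of vertices is at most $k^4/(cw)=o(1)$, and the total weight is $(1-o(1))w/c$.

Theorem 1 supplies $(1-o(1))w/c$ disjoint edges. The corresponding rulers form a DTS of scope less than $\ell w$. Taking $w=\lceil(1+\varepsilon)cn\rceil$ and letting $\varepsilon\to0$ proves the theorem. ∎

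Nothing is lost in passing to random patterns. A uniformly chosen ruler from an optimal DTS with $n'$ rulers is a pattern of length $M(n',k)+1$ with loads at most $1/n'$. So $\lim_nM(n,k)/n$ exists, and equals the infimum of $c\ell$ over all random patterns with $k$ marks.

### B. A pattern that meets the bound

We turn the profile into a pattern by dependent rounding, as in Srinivasan [19].

**Lemma 8.** *Let $a_0,\dots,a_{\ell-1}$ be non-negative with integer sum. There is a random vector $Y$ with the same sum such that $Y_j\in\{\lfloor a_j\rfloor,\lceil a_j\rceil\}$, $\mathbb EY_j=a_j$, and $\mathbb EY_iY_j\le a_ia_j$ for $i\ne j$.*

*Proof.* While some coordinate is not an integer, at least two are not. Add $\delta$ to one of them and subtract $\delta$ from the other. Here $\delta$ takes the nearest positive value or the nearest negative value that makes one of the two an integer, with probabilities chosen so that $\mathbb E\delta=0$.

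Each step preserves the sum and all means. It lowers the expected product of the chosen pair by $\mathbb E\delta^2$, and preserves the expected product of every other pair of distinct coordinates. The process ends within $\ell$ steps. ∎

**Theorem 9.** *For every $k\ge3$ there is $n_0(k)$ such that, for all $n\ge n_0(k)$,*
$$M(n,k)=\Big(k^2-\tfrac{4\sqrt2}{3}k^{3/2}+O(k)\Big)n .$$
*The implied constant is absolute.*

*Proof.* The lower bound is Corollary 6. Deleting marks shows that $M(n,k)$ is non-decreasing in $k$, so for the upper bound we may assume that $k$ is large. Put
$$\ell=\lceil k-\beta\sqrt k\rceil+10,\qquad T=\lfloor\sqrt{2\ell}\rfloor-9 .$$
Take $a$ from Lemma 4, and lower $a_0$ by less than $1$ so that the sum becomes an integer $k'$. Since $\sqrt\ell\ge\sqrt k-1$, property 2 gives
$$k'\ge\ell+\beta\sqrt\ell-9\ge k .$$

Let $Y$ be the pattern given by Lemma 8. Property 4 gives $c_u\le\ell$ for $u\ge1$.

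The variance of $Y_j$ is at most the distance from $a_j$ to the nearest integer, and so is at most $|a_j-1|$. Lowering $a_0$ has not increased $a_0^2-a_0+|a_0-1|$. Properties 1–3 therefore give
$$c_0\le\sum_{j=0}^{\ell-1}\big(a_j^2-a_j+|a_j-1|\big)\le\tau+8T\le\tfrac12(T+9)^2\le\ell .$$

By Theorem 7, $M(n,k)\le M(n,k')\le(\ell^2+1)n$ for all large $n$. Finally, $\ell^2=k^2-2\beta k^{3/2}+O(k)$. ∎

## VI. Constructions for a Single Ruler

The correlations of one random ruler fluctuate by more than the gain we seek. So we fill most of the ruler at random, and reserve a short interval whose marks will cancel the fluctuations at small differences.

Throughout this section $N\to\infty$ and $N^{11/12}\le g=o(N)$. The integer $T\ge3$ is fixed, and implied constants may depend on it. Put
$$\rho=\sqrt{g/N},\quad\kappa=\rho N=\sqrt{gN},\quad w=\big\lfloor\rho^{-1}\sqrt{\kappa/\tau}\big\rfloor,\quad s=\rho w,\quad\ell=\lfloor N/w\rfloor .$$
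We use $\ell$ cells of width $w$, and a typical cell will hold about $s$ marks. We have
$$\tau s^2\sim\kappa,\qquad\kappa-s\le s\ell\le\kappa,\qquad\ell\sim\tau s .$$
Since $\kappa\ge\rho^{-23}$ and $\rho\to0$, eventually $\rho\ge s^{-1/11}$. Also put
$$L=\ln N,\quad J=\lceil L^2/\rho\rceil,\quad\lambda=s^{3/2}L^6/\rho,\quad m=\lceil\lambda L^3/\rho^2\rceil .$$
Then $J=o(\ell)$ and $Jw=o(m)$. Moreover,
$$\sqrt m\,L=O(L^6s^{-1/44})\,\rho s=o(\rho s).\tag{7}$$
In particular $m=o(N)$.

Call an event *likely* if it fails with probability $e^{-\Omega(L^2)}$. For large $N$, polynomially many likely events hold together with positive probability.

### A. The random part

Take $a$ from Lemma 4 and set
$$n_j=\lfloor s(a_0+\dots+a_j)\rfloor-\lfloor s(a_0+\dots+a_{j-1})\rfloor .$$
The terms and partial sums of $n_j-sa_j$ are bounded by $1$, and $a$ has total variation $O(1)$. Summation by parts gives, uniformly in $u$,
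$$\sum_jn_jn_{j+u}=s^2R_a(u)+O(s).\tag{8}$$
Also $n_j=O(s)=o(w)$.

Reserve an interval $I$, of length between $2m$ and $3m$, made of whole cells with $a_j=1$. In every other cell $j$, independently, choose a uniform subset of size $n_j$.

Let $f$ be the sequence equal to $n_j/w$ on cell $j$. Let $y$ equal $f$ on $I$, and equal the indicator of the chosen points elsewhere. Thus $\mathbb Ey=f$.

**Lemma 10.** *For large $N$, we have $\mathbb ER_y(d)\le g-\frac12\rho s$ for all $d\ge1$, and $\mathbb ER_y(d)\le g-\frac12sL^2$ for all $d>Jw$.*

*Proof.* For $d=uw+t\ge1$ with $0\le t<w$, the mean is $((w-t)c_u+tc_{u+1})/w^2$. Here $c_u=\sum_jn_jn_{j+u}$ for $u\ge1$, and
$$c_0=\frac w{w-1}\sum_{j\text{ unreserved}}n_j(n_j-1)+\sum_{j\text{ reserved}}n_j^2 .$$
The unreserved cells hold $\kappa+o(\kappa)$ points, and $w^{-1}\sum n_j^2=O(\rho s^2)$. So (8) and Lemma 4 give
$$c_0\le s^2(\ell-1+\tau)-\kappa+o(s^2)=s^2(\ell-1+o(1)).$$
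The same bound holds for every $c_u$. Since $s^2/w=\rho s$ and $\rho s\ell\le g$, the first claim follows.

For $u\ge J$, property 1 of Lemma 4 gives $R_a(u)\le\ell-J+O(1)$. Since $\rho sJ\ge sL^2$, the second claim follows. ∎

Put $\eta=y-f$, and let $\eta^{(j)}$ be its restriction to cell $j$. On the unit circle define
$$\Gamma(z)=\sum_{|j-j'|\le J}\eta^{(j)}(z)\overline{\eta^{(j')}(z)},\qquad \Delta(z)=\Gamma(z)-\mathbb E\Gamma(z)=\sum_d\Delta_dz^d .$$
Then $\Delta$ is a cosine polynomial of degree less than $(J+1)w$. For $|d|\le Jw$ we have $\Delta_d=R_\eta(d)-\mathbb ER_\eta(d)$.

**Lemma 11.** *For large $N$, there is an outcome in which*

1. $R_y(d)-\Delta_d=\mathbb ER_y(d)+O(sL)$ *for all $d\ge1$;*
2. $R_y(d)-\Delta_d=\mathbb ER_y(d)+o(\rho s)$ *for $1\le d\le Jw$;*
3. $|\Delta(z)|\le\lambda$ *whenever $|z|=1$.*

*Proof.* We choose $O(s^2)$ points in all, and moving one changes $R_y(d)$ and $\Delta_d$ by $O(1)$. So the first property is likely, by Azuma's inequality.

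For $1\le d\le Jw$,
$$R_y(d)-\Delta_d-\mathbb ER_y(d)=\sum_i\eta_i(f_{i+d}+f_{i-d}).$$
The sequence $\eta$ sums to zero on each cell. By Azuma's inequality within a cell, it is likely that all its partial sums are at most $\sqrt sL$ in modulus. The total variation of $f$ is $O((s+\ell)/w)=O(\rho)$. Summation by parts bounds the displayed sum by $O(\rho\sqrt sL)$, which gives the second property.

Now fix $z$. It is likely that $|\eta^{(j)}(z)|\le\sqrt sL$ for every $j$. For fixed $u\ne0$, split the products $\eta^{(j)}(z)\overline{\eta^{(j+u)}(z)}$ by the parity of $\lfloor j/|u|\rfloor$. Each of the two families consists of independent variables. For $u=0$ no splitting is needed.

Replace a product by zero when its modulus exceeds $sL^2$. This changes its mean by at most $w^2e^{-\Omega(L^2)}$. By Azuma's inequality, it is likely that each family sums to within $O(\sqrt\ell\,sL^3)$ of its mean. Summing over $|u|\le J$ gives
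$$|\Delta(z)|=O(Js^{3/2}L^3)=o(\lambda).$$
Apply this at all $N^4$th roots of unity. The derivative of $\Delta$ on the circle is $O(N^3)$, so the third property follows. ∎

### B. Cancelling the fluctuations

**The Corrected Cell Construction:** Fix an outcome as in Lemma 11. By the Fejér–Riesz theorem, write
$$\lambda-\Delta(z)=|q(z)|^2,$$
where $q$ is real and has degree less than $(J+1)w$. Let $\epsilon$ be a sequence of $m$ consecutive independent uniform signs, and put $\xi=m^{-1/2}\,q*\epsilon$. Position $\epsilon$ so that $\xi$ is supported in $I$.

Let $A$ consist of the points already chosen, together with each $i\in I$ independently with probability $y_i+\xi_i$. We check below that the signs can be fixed so that these numbers lie in $[0,1]$.

**Theorem 12.** *Let $N\to\infty$ with $N^{11/12}\le g=o(N)$. The largest size of a $g$-Golomb ruler in $\{0,\dots,N-1\}$ is*
$$\sqrt{gN}+\Big(\tfrac{2\sqrt2}{3}+o(1)\Big)(gN)^{1/4}.$$

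*Proof.* The upper bound is Theorem 5. For the lower bound we analyse the construction, using $|q(z)|^2\le2\lambda$ throughout.

Each $\xi_i$ is a linear form in the signs with variance at most $2\lambda/m\le2\rho^2/L^3$. So it is likely that $|\xi_i|\le\rho/2$ for all $i$. On $I$ we have $y_i=(1+o(1))\rho$, so then $y_i+\xi_i\in[0,1]$.

Let $v$ be any fixed sequence with entries in $[0,2]$. By Parseval's identity, the linear form $\sum\xi_iv_i$ has variance at most $2\lambda m^{-1}\sum_{i\in I}v_i^2=O(\lambda)$. So it is likely to be $O(\sqrt\lambda L)$. We apply this to $v_i=1$, and to $v_i=y_{i+d}+y_{i-d}$ for each $1\le d<N$.

Next,
$$R_\xi(d)=\frac1m\sum_{t,t'}\epsilon_t\epsilon_{t'}R_q(d+t-t').$$
For $d\ge1$ its mean is $R_q(d)=-\Delta_d$. Its variance is at most
$$\frac2m\sum_uR_q(u)^2\le\frac{8\lambda^2}{m}\le\lambda .$$
By Bonami's inequality with $p=L^2$, it is likely that $R_\xi(d)=-\Delta_d+O(\sqrt\lambda L^2)$.

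Fix signs for which all these estimates hold. Since $\sqrt\lambda L^2\le\sqrt mL$, we have
$$R_{y+\xi}(d)=R_y(d)-\Delta_d+O(\sqrt mL)\qquad(d\ge1).$$

In the last step of the construction, $R_A(d)$ has mean $R_{y+\xi}(d)$ for $d\ge1$. It depends on at most $3m$ independent choices, each of which changes it by at most $2$. By Azuma's inequality and (7), some outcome satisfies
$$R_A(d)=R_y(d)-\Delta_d+o(\rho s)\quad(d\ge1),\qquad |A|=\sum_jn_j+o(s).$$

Now apply Lemmas 10 and 11. For $1\le d\le Jw$ they give $R_A(d)\le g-\frac12\rho s+o(\rho s)$. For $d>Jw$ they give $R_A(d)\le g-\frac12sL^2+O(sL)$. So $A$ is a $g$-Golomb ruler when $N$ is large. Its size is
$$|A|=s\ell+\tfrac23(T-1)s+o(s)\ge\kappa+\Big(\frac{2T-5}{3\sqrt\tau}-o(1)\Big)\sqrt\kappa .$$
The coefficient tends to $\beta$ as $T\to\infty$, and $T$ was arbitrary. ∎

## VII. Conclusion

We have determined $\lim_nM(n,k)/n$ to within $O(k)$, and have found the second-order term for $g$-Golomb rulers with large $g$. Table I states the results on a common scale.

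**Table I.** Bounds on the largest $k$ in an $(n,k,g,N)$-system, where $X=gN/n$ is large and $\beta=2\sqrt2/3$.

| Range | Lower bound | Upper bound |
|---|---|---|
| $g=1$, $n$ large in terms of $X$ | $X^{1/2}+\beta X^{1/4}-O(1)$ | $X^{1/2}+\beta X^{1/4}+\frac12$ |
| $n=1$, $N^{11/12}\le g=o(N)$ | $X^{1/2}+(\beta-o(1))X^{1/4}$ | $X^{1/2}+\beta X^{1/4}+\frac12$ |
| $n=g=1$ | $(1-o(1))X^{1/2}$ (classical) | $X^{1/2}+\beta X^{1/4}+\frac12$ |

Our constructions do not reach the last row, and Erdős's conjecture remains open there. They do show that its analogues in the first two rows are false. Any argument that lowers the coefficient $\beta$ for a single Golomb ruler must therefore use a property that fails both for large families of rulers and for large $g$.

We have not estimated $n_0(k)$, and the exponent $11/12$ has not been optimised. It would be interesting to know whether the conclusion of Theorem 9 already holds when $n$ is polynomial in $k$.
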